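\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\tr}{\operatorname{tr}}

\title{Random Walk Permuted by a Polynomial\\ Typically Mixes in Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a permutation of $\F_p$ given by a polynomial or rational function of bounded degree $d\ge2$, such as $x^3$ for $p\equiv2\pmod 3$. We show that, for any $\eta>0$ and all but $O(p^{1/2+\eta})$ values of $c$, the chain that moves from $x$ to $f(x)+c\pm1$ is a random walk on an expander. It therefore mixes in $\Theta(\log p)$ steps and has worst case hitting time $\Theta(p)$. The best published bound on its mixing time, which holds for every $c$, is $p^{1+o(1)}$. For polynomials that are not permutations we obtain logarithmic mixing when the steps are sufficiently spread out, and cutoff from a typical starting point when the number of possible steps grows. The proof confines all obstructions to expansion to a small subspace that does not depend on $c$, and shows that a typical translation destroys them.
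\end{abstract}

\section{Introduction}
Throughout, $p$ is a prime and $\F_p$ is the field with $p$ elements. The degree of a rational function $R=g/h$ in lowest terms is $\max(\deg g,\deg h)$.

\begin{definition}
A map $f:\F_p\to\F_p$ \emph{has degree $d$} if it agrees with some $R\in\F_p(x)$ of degree $d$ at every point that is not a pole of $R$. Given such a map, a constant $c\in\F_p$ and a probability measure $\mu$ on $\F_p$, let $Q=Q_{c,\mu}$ be the transition matrix of the chain
\[
X_{t+1}=f(X_t)+c+\varepsilon_{t+1},
\]
where the steps $\varepsilon_t$ are independent with law $\mu$.
\end{definition}

We write $\tmix$ for the first time at which the chain is within total variation distance $1/4$ of stationarity from every starting point, and $\tau_y$ for the hitting time of $y$. The $\ell^2$ norm for counting measure and the associated operator norm are both written $\|\cdot\|$. If $f$ is a permutation then the uniform measure is stationary, and the bottleneck ratio is
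\[
\Phi_*=\min_{0<|A|\le p/2}\frac1{|A|}\sum_{x\in A,\ y\notin A}Q(x,y).
\]

Simple random walk on $\F_p$ has mixing and hitting times of order $p^2$. Ganguly and Peres \cite{GP} proved that composing each step of the walk on an interval with one uniformly chosen permutation typically produces an expander. Chatterjee and Diaconis \cite{CD} extended this to a large class of chains and asked for concrete permutations that give such a speedup. Logarithmic mixing is known in two cases of degree one. The map $2x$ gives it for almost all odd moduli \cite{CDG,EV}, and the map $1/x$ gives it for all primes, by expansion in $\mathrm{SL}_2(\F_p)$ \cite{HPX}. Maps of higher degree do not lie in such a matrix group. For them He \cite{He} proved an upper bound $p^{1+o(1)}$ for the lazy chain, and left open where between $\log p$ and $p^{1+o(1)}$ the mixing time lies. Our main result answers this for every $p$ and every $f$, outside a small set of constants $c$.

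\begin{theorem}\label{thm:main}
Given $d\ge2$, $0<\eta<1/2$ and $\alpha>0$, there are constants $C,\delta>0$ with the following property. Let $f$ be a permutation of $\F_p$ of degree $d$, and let $\mu$ have two atoms of mass at least $\alpha$. Then for all but at most $Cp^{1/2+\eta}$ values of $c\in\F_p$,
\begin{equation}\label{eq:main}
\|Q^3v\|\le(1-\delta)\|v\|\qquad\text{whenever }\sum_xv(x)=0.
\end{equation}
For these values of $c$,
\[
\Phi_*\ge\delta/6,\qquad \tmix\le C\log p,\qquad \max_{x,y}\E_x(\tau_y)\le Cp.
\]
\end{theorem}

For steps $\pm1$ both orders are optimal. The chain can reach only $2^t$ points at time $t$, and the average of $\tau_y$ over $y$ is always at least $(p-1)/2$. Theorem \ref{thm:main} also shows that, for all but $O(p^{3/2+\eta})$ pairs $(a,b)$, the chain that moves from $x$ to $f(x)+a$ or $f(x)+b$ by a fair coin toss mixes in $\Theta(\log p)$ steps.

The permuted walk of \cite{PS,GP} lives on $\{-n,\dots,n\}$. It moves from $x$ to $\sigma(x\pm1)$, where $n+1$ is read as $n$ and $-n-1$ as $-n$. The main theorem of \cite{GP} remains true when the random permutation $\sigma$ is replaced by a polynomial with one random coefficient.

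\begin{corollary}\label{cor:interval}
Let $p=2n+1$, identify $\{-n,\dots,n\}$ with $\F_p$, and let $f$ be a permutation of degree $d\ge2$. For all but $O_{d,\eta}(n^{1/2+\eta})$ values of $c$, the permuted walk with $\sigma=f+c$ has bottleneck ratio $\Omega_{d,\eta}(1)$, and all its expected hitting times are $O_{d,\eta}(n)$.
\end{corollary}

If $f$ is not a permutation, as in the square-and-add chain of \cite{DHI,He}, even uniqueness of the stationary measure is not obvious. We can treat such maps provided the number of possible steps exceeds a constant.

\begin{theorem}\label{thm:cutoff}
Given $d\ge2$ and $0<\eta<1/2$, there are constants $L_0,C$ with the following property. Let $f\in\F_p[x]$ have degree $d$, let $\mu$ be uniform on a set of $L\ge L_0$ points, and put $t_0=\lceil\log p/\log L\rceil$. For all but at most $8p^{1/2+\eta}$ values of $c$, the chain has a unique stationary measure $\pi$ and $\tmix\le Ct_0$. Moreover, for these $c$ and all integers $t,r\ge0$,
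\begin{align}
\min_x\|Q^t(x,\cdot)-\pi\|_{TV}&\ge1-C\sqrt{L^t/p},\label{eq:lower}\\
\frac1p\sum_x\|Q^{t_0+3r}(x,\cdot)-\pi\|_{TV}&\le Cd^{t_0/2}L^{-\eta r/45}.\label{eq:upper}
\end{align}
\end{theorem}

In particular, if $L\to\infty$ and $L=p^{o(1)}$, there is cutoff at time $\log p/\log L$ from all but $o(p)$ starting points. This is the entropic time found by Ben-Hamou and Peres \cite{BP} for uniformly random permutations.

Our argument does not locate the exceptional constants, so it does not settle a prescribed case such as $x^3\pm1$. It also leaves open the case of two possible steps when $f$ is not a permutation.

In Section \ref{sec:generic} we study the walk on transcendental elements of a function field. Section \ref{sec:count} transfers the result to $\F_p$ by counting points on curves. Theorem \ref{thm:main} and Corollary \ref{cor:interval} are proved in Section \ref{sec:upper}, and Theorem \ref{thm:cutoff} in Section \ref{sec:cutoff}.

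\section{The walk induced on transcendental points}\label{sec:generic}
Fix $R=g/h\in\F_p(x)$ of degree $d$, where $2\le d<p$. For a probability measure $\mu$ on $\F_p$ put
\[
L=L(\mu)=\Big(\sum_a\mu(a)^2\Big)^{-1}.
\]
Then $L\le p$, and $L$ is the size of the support when $\mu$ is uniform on it.

Let $\K$ be an algebraic closure of $\F_p$, let $\Omega$ be an algebraic closure of the rational function field $\K(\omega)$, and put $\cT=\Omega\setminus\K$. Translations by $\F_p$ permute $\cT$, and $R$ is a $d$-to-one map of $\cT$ onto itself. Taking a step, applying $R$ and taking another step gives the kernel
\begin{equation}\label{eq:B}
\widetilde B(x,y)=\sum_{a,b\in\F_p}\mu(a)\mu(b)\,\mathbf 1\{R(x+a)+b=y\},\qquad x,y\in\cT.
\end{equation}
This section is devoted to the following estimate.

\begin{theorem}\label{thm:generic}
As an operator on $\ell^2(\cT)$, $\|\widetilde B\|\le4d^3/\sqrt L$.
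\end{theorem}

The reason is that a typical path keeps generating new field extensions, and so cannot stay in a finite set. Arguments with towers of fields were used by White \cite{White} to show that $x+1$ and an odd prime power map generate a free group of permutations of the real line; see also Cohen and Glass \cite{CG}. We need less than freeness, but we need it for every $R$ and uniformly in $p$. The facts about ramification used below can be found in \cite[Chapter 3]{St}.

Let $\Sigma$ be the set of $\beta\in\K$ that have fewer than $d$ preimages in $\K$ under $R$. Such a point is a critical value or equals $R(\infty)$, so $|\Sigma|\le2d-1$. For $y\in\cT$ let $N(y)\subset\Omega$ be the splitting field over $\K(y)$ of the irreducible separable polynomial $g(X)-yh(X)$. Its Galois group $G$ acts transitively on the $d$ roots, and $|G|$ does not depend on $y$. We use two properties of this extension.
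\begin{enumerate}
\item[(F1)] It is unramified over $y=\beta$ for every $\beta\in\K\setminus\Sigma$. Indeed, the polynomial splits over $\K[[y-\beta]]$ by Hensel's lemma.
\item[(F2)] An intermediate field that is unramified over every $\beta\in\K$ equals $\K(y)$. Indeed, all ramification is tame because $p\nmid d!$. If the field has degree $e$ over $\K(y)$, the Riemann--Hurwitz formula gives $-2\le-2e+(e-1)$, so $e=1$.
\end{enumerate}

\begin{definition}
A pair $(a,b)\in\F_p^2$ is \emph{admissible} if $b\notin\Sigma-\Sigma$ and every $\beta\in\K\setminus\Sigma$ has a preimage $\xi\in\K$ under $R$ for which $R(\xi+a)+b\in\K\setminus\Sigma$.
\end{definition}

\begin{lemma}\label{lem:admissible}
If $b\in\F_p\setminus(\Sigma-\Sigma)$, then $(a,b)$ is admissible for all but at most $4d^5$ values of $a$.
\end{lemma}
\begin{proof}
Let $W$ be the set of $u\in\K$ such that $u$ is a pole or $R(u)+b\in\Sigma$. Then $|W|\le2d^2$. If $(a,b)$ is not admissible, all $d\ge2$ preimages of some $\beta\notin\Sigma$ lie in $W-a$. Hence $a$ is a zero of $R(u-X)-R(u'-X)$ for two distinct points $u,u'\in W$. This rational function is not identically zero, since otherwise $R$ would have the period $u-u'$ and its degree would be at least $p$. So it has at most $2d$ zeros. There are at most $2d^4$ unordered pairs $\{u,u'\}$.
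\end{proof}

\begin{lemma}\label{lem:growth}
Let $z_0,z_1,\ldots\in\cT$ satisfy
\[
R(z_i+a_i)+b_i=R(z_{i-1})\qquad(i\ge1),
\]
where every pair $(a_i,b_i)$ is admissible. Then $z_{j+1}$ has degree $d$ over $\K(z_1,\dots,z_j)$ for every $j\ge1$. In particular, $z_1,z_2,\ldots$ are distinct.
\end{lemma}
\begin{proof}
Put $y_i=R(z_i)$. For $1\le i\le j$ define
\[
F_{ij}=\K(z_i,\dots,z_j),\qquad N_i^-=N(y_{i-1}),\qquad N_j^+=N(y_j-b_{j+1}).
\]
The base fields $\K(y_{i-1})$ and $\K(y_j)$ of these two splitting fields lie in $F_{ij}$. Also $z_{i-1}\in N_i^-$ and $z_{j+1}\in N_j^+$. We prove by induction on $j-i$ that
\begin{equation}\label{eq:full}
[F_{ij}N_i^-:F_{ij}]=[F_{ij}N_j^+:F_{ij}]=|G|.
\end{equation}
Since $G$ is transitive, \eqref{eq:full} implies that $z_{i-1}$ and $z_{j+1}$ each have degree $d$ over $F_{ij}$. So it implies the lemma.

Suppose first that $i=j$. By (F1), the finite branch points of $\K(z_j)$ over $\K(y_j)$ lie in $\Sigma$, and those of $N_j^+$ lie in $\Sigma+b_{j+1}$. These sets are disjoint, so (F2) gives $\K(z_j)\cap N_j^+=\K(y_j)$. Likewise, over $\K(y_{i-1})$ the finite branch points of $\K(z_i)$ lie in $\Sigma+b_i$ and those of $N_i^-$ lie in $\Sigma$. Thus $\K(z_i)\cap N_i^-=\K(y_{i-1})$, and \eqref{eq:full} holds.

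Now assume \eqref{eq:full} whenever $j-i\le\ell$. Fix a pair with $j-i=\ell$ and write $F=F_{ij}$. We claim that
\begin{equation}\label{eq:disjoint}
FN_i^-\cap FN_j^+=F.
\end{equation}
The intersection is Galois over $F$. By \eqref{eq:full}, restriction identifies the Galois group of $FN_j^+/F$ with that of $N_j^+/\K(y_j)$. So the intersection is $FE$ for some field $E\subset N_j^+$ that is Galois over $\K(y_j)$. Suppose that $E\ne\K(y_j)$. By (F1) and (F2), $E$ is ramified over some point $y_j=\beta_j\in\Sigma+b_{j+1}$. Since $E$ is Galois, all its places over this point are ramified.

We have $\beta_j\notin\Sigma$. By admissibility we can therefore choose, successively for $r=j,j-1,\dots,i$, points $\xi_r\in\K$ with
\[
R(\xi_r)=\beta_r,\qquad \beta_{r-1}:=R(\xi_r+a_r)+b_r\in\K\setminus\Sigma.
\]
We construct a $\K$-embedding of $F$ into $\K((s))$ that sends each $z_r$ to a power series with constant term $\xi_r$. Begin with $z_j\mapsto\xi_j+s$. Suppose that the embedding is defined on $F_{rj}$, where $r>i$. It sends $y_{r-1}$ to a power series with constant term $\beta_{r-1}$. By \eqref{eq:full} for the pair $(r,j)$, the polynomial $g(X)-y_{r-1}h(X)$, which vanishes at $z_{r-1}$, is irreducible over $F_{rj}$. Modulo $s$, its image has the simple root $\xi_{r-1}$. Hensel's lemma lifts this root to $\K[[s]]$, and we send $z_{r-1}$ to the lift.

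The embedding defines a place $\mathfrak p$ of $F$. At this place $y_j-\beta_j$ has a simple zero, because $\beta_j\notin\Sigma$. Hence $\mathfrak p$ ramifies in $FE$. On the other hand, $y_{i-1}$ takes the value $\beta_{i-1}\in\K\setminus\Sigma$ at $\mathfrak p$, so by (F1) this place is unramified in $FN_i^-$. This contradicts $FE\subset FN_i^-$ and proves \eqref{eq:disjoint}.

By \eqref{eq:disjoint}, the Galois extensions $FN_i^-$ and $FN_j^+$ are linearly disjoint over $F$. As $F\subset F_{i,j+1}\subset FN_j^+$, we get
\[
[F_{i,j+1}N_i^-:F_{i,j+1}]=|G|.
\]
In the same way $[F_{i-1,j}N_j^+:F_{i-1,j}]=|G|$ when $i\ge2$. Letting $(i,j)$ run over all pairs with $j-i=\ell$ gives both equalities in \eqref{eq:full} for all pairs with difference $\ell+1$.
\end{proof}

\begin{lemma}\label{lem:split}
Every finite set $Z\subset\cT$ has a partition $Z=Z_1\cup Z_2$ such that, for every additive coset $\Lambda$ of $\F_p$ in $\Omega$,
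\[
|Z_1\cap\Lambda|\le4d^5\qquad\text{and}\qquad|Z_2\cap R^{-1}(\Lambda)|\le4d^5.
\]
\end{lemma}
\begin{proof}
We use induction on $|Z|$. If $1\le|Z\cap\Lambda|\le4d^5$ for some $\Lambda$, we partition $Z\setminus\Lambda$ and then add $Z\cap\Lambda$ to $Z_1$. If $1\le|Z\cap R^{-1}(\Lambda)|\le4d^5$ for some $\Lambda$, we remove these points instead and add them to $Z_2$.

Suppose that $Z$ is nonempty and neither case occurs. Starting from any $z_0\in Z$, we build a sequence in $Z$ as follows. Given $z_{i-1}$, more than $4d^5$ points $z'\in Z$ satisfy $R(z_{i-1})-R(z')\in\F_p$. They give more than $4d^4$ distinct differences, while $|\Sigma-\Sigma|<4d^2$. Choose $z'$ whose difference $b_i$ is outside $\Sigma-\Sigma$. More than $4d^5$ values $a\in\F_p$ satisfy $z'-a\in Z$. By Lemma \ref{lem:admissible}, one of them, say $a_i$, makes $(a_i,b_i)$ admissible. Put $z_i=z'-a_i$. Lemma \ref{lem:growth} now shows that $Z$ is infinite, a contradiction.
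\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We use the familiar method of bounding the spectral radius of a sparse graph by assigning each edge to one of its endpoints. For finitely supported functions $u,v$ on $\cT$, put
\[
u_1(z)=\sum_a\mu(a)u(z-a),\qquad v_1(y)=\sum_b\mu(b)v(y+b).
\]
If $Z$ is the support of $u_1$, then
\[
\sum_{x,y}u(x)\widetilde B(x,y)v(y)=\sum_{z\in Z}u_1(z)v_1(R(z)).
\]
We have $\|u_1\|\le\|u\|$ and $\|v_1\circ R\|\le\sqrt d\,\|v\|$. By Cauchy--Schwarz, $|u_1(z)|^2\le L^{-1}\sum_{x\in z+\F_p}|u(x)|^2$, and similarly for $v_1$. For the partition in Lemma \ref{lem:split} this gives
\[
\sum_{z\in Z_1}|u_1(z)|^2\le\frac{4d^5}L\|u\|^2,\qquad
\sum_{z\in Z_2}|v_1(R(z))|^2\le\frac{4d^5}L\|v\|^2.
\]
Applying Cauchy--Schwarz on $Z_1$ and on $Z_2$ separately, we obtain
\[
\|\widetilde B\|\le(\sqrt d+1)\sqrt{4d^5/L}\le4d^3/\sqrt L.\qedhere
\]
\end{proof}

\section{Counting paths over the finite field}\label{sec:count}
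Let $B$ be the matrix defined by formula \eqref{eq:B} for $x,y\in\F_p$, where terms with $x+a$ a pole of $R$ are omitted. Write $\psi(x)=e^{2\pi ix/p}$. The functions $e_\xi(x)=p^{-1/2}\psi(\xi x)$, for $\xi\in\F_p$, form an orthonormal basis of $\ell^2(\F_p)$.

We quote two results. The first is B\'ezout's inequality \cite[\S8.4]{Fulton}: the sum of the degrees of the irreducible components of an intersection of varieties is at most the product of their degrees. The second is Bombieri's form of the Weil bound \cite[Theorem 6]{Bom}. Let $Y$ be a closed curve in affine space, defined over $\F_p$ and possibly reducible, of degree at most $\Delta<p$. Let $\phi$ be a linear form over $\F_p$ that is nonconstant on every irreducible component of $Y$ over $\K$. Then
\begin{equation}\label{eq:weil}
\Big|\sum_{\mathbf x\in Y(\F_p)}\psi(\phi(\mathbf x))\Big|\le2\Delta^2\sqrt p.
\end{equation}
The hypothesis in \cite{Bom} is that $\phi$ is not of the form $u^p-u$ on any component. It holds here because on each component $\phi$ is a nonconstant function of degree less than $p$.

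\begin{lemma}\label{lem:count}
Let $m\ge1$ be an integer such that $(16d^6/L)^m\le1/p$ and $\Delta:=(2d)^m<p$. Then $M=(BB^*)^m$ satisfies
\[
\tr M\le2\Delta,\qquad \langle Me_\xi,e_\xi\rangle\le\frac{4\Delta^2}{\sqrt p}\quad\text{for all }\xi\ne0.
\]
\end{lemma}
\begin{proof}
Let $w=(a_i,b_i,a_i',b_i')_{i=1}^m$ consist of $4m$ independent samples from $\mu$. Let $V_w$ be the set of $(x_0,\dots,x_m)\in\K^{m+1}$ such that
\begin{equation}\label{eq:path}
R(x_{i-1}+a_i)+b_i=R(x_i+a_i')+b_i'\qquad(1\le i\le m),
\end{equation}
with none of the arguments a pole. Expanding the matrix product gives
\begin{equation}\label{eq:M}
M(x,x')=\E_w\,\#\{\mathbf x\in V_w(\F_p):x_0=x,\ x_m=x'\}.
\end{equation}
For $x,x'\in\cT$, the same formula with $\Omega$-points gives the kernel of $\widetilde M=(\widetilde B\widetilde B^*)^m$. Theorem \ref{thm:generic} shows that $\|\widetilde M\|\le1/p$. Hence
\begin{equation}\label{eq:return}
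\widetilde M(\omega,\omega)\le\frac1p,\qquad\sum_{s\in\F_p}\widetilde M(\omega,\omega+s)\le\frac1{\sqrt p},
\end{equation}
where the second bound uses Cauchy--Schwarz.

The set $V_w$ is obtained from an intersection of $m$ hypersurfaces of degree at most $2d$ by deleting at most $2md$ hyperplanes. Its components therefore have dimension at least one and total degree at most $\Delta$. The projection to $x_0$ has finite fibres. So every component $\Gamma$ is a curve on which $x_0$ is nonconstant.

Let $n_\Gamma$ be the separable degree of $\K(\Gamma)$ over $\K(x_0)$. Each fibre of $x_0$ on $\Gamma$ has at most $n_\Gamma$ points, so $\Gamma$ has at most $pn_\Gamma$ points with coordinates in $\F_p$. Also $n_\Gamma$ is the number of $\Omega$-points of $\Gamma$ with $x_0=\omega$. These points are generic, so they lie on no other component. For $s\in\F_p$, let $N_w(s)$ be the number of points of $V_w(\F_p)$ that lie on a component where $x_m-x_0$ is identically $s$. It follows that
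\begin{equation}\label{eq:degenerate}
\E_wN_w(s)\le p\,\widetilde M(\omega,\omega+s).
\end{equation}

The components not contained in the hyperplane $x_m=x_0$ meet it in at most $\Delta$ points altogether. Thus \eqref{eq:M}, \eqref{eq:return} and \eqref{eq:degenerate} give
\[
\tr M\le\E_wN_w(0)+\Delta\le1+\Delta\le2\Delta.
\]

For the second estimate, \eqref{eq:M} gives
\[
p\,\langle Me_\xi,e_\xi\rangle=\E_w\sum_{\mathbf x\in V_w(\F_p)}\psi\big(\xi(x_m-x_0)\big).
\]
Let $Y$ be the Zariski closure of the union of those components on which $x_m-x_0$ is nonconstant. It is stable under the Galois group of $\K/\F_p$, so it is defined over $\F_p$ and \eqref{eq:weil} applies to it. The points of $Y\setminus V_w$ lie on the deleted hyperplanes, so there are at most $2md\Delta\le\Delta^2$ of them. Each point of $V_w(\F_p)\setminus Y$ lies on a component where $x_m-x_0$ is constant, and the constant belongs to $\F_p$. By \eqref{eq:return} and \eqref{eq:degenerate}, the expected number of such points is at most $\sqrt p$. Therefore
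\[
p\,\langle Me_\xi,e_\xi\rangle\le2\Delta^2\sqrt p+\Delta^2+\sqrt p\le4\Delta^2\sqrt p.\qedhere
\]
\end{proof}

\section{Upper bound on mixing times}\label{sec:upper}
Define operators on $\ell^2(\F_p)$ by
\[
(Uv)(x)=v(f(x)),\qquad(T_av)(x)=v(x+a),\qquad P=\sum_a\mu(a)T_a,
\]
so that $Q=UT_cP$. Let $J$ be the orthogonal projection onto the functions with sum zero. Any operator $X$ that maps constants to constants satisfies $JX=JXJ$. We first treat steps that are spread out, and for this $f$ need not be a permutation.

\begin{theorem}\label{thm:wide}
Given $d\ge2$ and $0<\eta<1/2$, there is a constant $L_0$ such that the following holds. Let $f:\F_p\to\F_p$ have degree $d$, and suppose that $L=L(\mu)\ge L_0$. Then for all but at most $8p^{1/2+\eta}$ values of $c$,
\[
\|JQ_{c,\mu}^3\|\le L^{-\eta/45}\le\tfrac12.
\]
\end{theorem}

\begin{remark}
The plan is as follows. Each application of $f$ multiplies the degree of a path by a constant depending only on $d$, however large $L$ is. For large $L$, Lemma \ref{lem:count} therefore shows that the number of large singular values of $PUP$ is at most a small power of $p$. In $\mathrm{SL}_2(\F_p)$ one would finish by noting that nontrivial eigenvalues have high multiplicity, as in \cite{SX,BG}. No such symmetry is available here. Instead we use a spectral version of an idea from \cite{GP}: when there are few obstructions to expansion, a random map is unlikely to carry one of them to another. The operator $PUP$ does not involve $c$, and its large left singular vectors have small Fourier coefficients at all nonzero frequencies. For this reason a random translation can take the place of the random permutation in \cite{GP}.
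\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
Put $\theta=\eta/15$. Choose $L_0$ so large that $L\ge L_0$ implies
\[
L\ge(16d^6)^2,\qquad L^\theta\ge8d^3,\qquad L^{\theta/6}\ge11d^2.
\]
In particular $p\ge L>d$. Set
\[
\lambda=L^{-\theta},\qquad m=\Big\lceil\frac{2\log p}{\log L}\Big\rceil\le\frac{3\log p}{\log L},\qquad\Delta=(2d)^m.
\]
Then $(16d^6/L)^m\le L^{-m/2}\le1/p$, and
\begin{equation}\label{eq:parameters}
\Delta^3\lambda^{-4m}\le L^{5\theta m}\le p^\eta.
\end{equation}
So $\Delta<p$ and Lemma \ref{lem:count} applies.

Let $\Pi$ be the spectral projection of $BB^*$ for the eigenvalues larger than $\lambda^2$, and put $H=\Pi B$. Then $\|B-H\|\le\lambda$, and $HH^*\le\lambda^{2-2m}M$ as quadratic forms. By Lemma \ref{lem:count},
\begin{equation}\label{eq:H}
\sum_\xi\|He_\xi\|^2\le2\Delta\lambda^{2-2m},\qquad
\max_{\xi\ne0}\|H^*e_\xi\|^2\le\frac{4\Delta^2\lambda^{2-2m}}{\sqrt p}.
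\end{equation}
Each fibre of $f$ has at most $2d$ points, so $U$, $B$ and $H$ have norm at most $\sqrt{2d}$. Moreover $PUP-B=PDU$, where $D$ is multiplication by the indicator function of the poles. The matrix $PD$ has at most $d$ nonzero columns, each of norm $L^{-1/2}\le\lambda$. It follows that
\begin{equation}\label{eq:approx}
\|PUP-H\|\le\lambda+\sqrt d\,\lambda\sqrt{2d}\le2d\lambda.
\end{equation}

In $Q^3$ two consecutive factors $U$ are separated by only one factor $P$, so we split this factor in two. Write $Pe_\xi=\widehat\mu(\xi)e_\xi$. Define $Se_\xi=s_\xi e_\xi$, where $s_\xi=1/\widehat\mu(\xi)$ if $|\widehat\mu(\xi)|\ge\sqrt\lambda$ and $s_\xi=0$ otherwise. Then
\[
\|S\|\le\lambda^{-1/2},\qquad\|P-PSP\|\le\sqrt\lambda.
\]
The operators $P,S,J,T_c$ commute, and
\[
JQ^3=JUT_c\,(PU\,T_cJP\,UP)\,T_c.
\]
We replace the middle $P$ by $PSP$, and then use \eqref{eq:approx} to replace both resulting factors $PUP$ by $H$. This gives
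\begin{equation}\label{eq:three}
\|JQ^3\|\le\sqrt{2d}\Big(\|HT_cJSH\|+4d\sqrt{2d}\,\sqrt\lambda+2d\sqrt\lambda\Big).
\end{equation}

Neither $H$ nor $S$ depends on $c$, and
\[
HT_cJSH=\sum_{\xi\ne0}\psi(\xi c)\,s_\xi\,(He_\xi)(H^*e_\xi)^*.
\]
By orthogonality of characters and \eqref{eq:H}, the Hilbert--Schmidt norms satisfy
\[
\sum_{c\in\F_p}\|HT_cJSH\|_{HS}^2
=p\sum_{\xi\ne0}|s_\xi|^2\,\|He_\xi\|^2\,\|H^*e_\xi\|^2
\le8\sqrt p\,\Delta^3\lambda^{3-4m}.
\]
In view of \eqref{eq:parameters}, the inequality $\|HT_cJSH\|>\sqrt\lambda$ holds for at most $8p^{1/2+\eta}$ values of $c$. For all other $c$, \eqref{eq:three} and $\sqrt{2d}\le d$ give
\[
\|JQ^3\|\le11d^2\sqrt\lambda\le L^{-\theta/3}=L^{-\eta/45}\le\tfrac12.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $a\ne b$ be atoms of $\mu$ of mass at least $\alpha$, and put $\gamma=b-a$. Let $\ell=\lceil L_0\rceil$, with $L_0$ as in Theorem \ref{thm:wide}. By taking $C\ge\ell$ we may assume that $p\ge\ell$. Let $\mu'$ be uniform on $\{a,a+\gamma,\dots,a+(\ell-1)\gamma\}$, let $P'$ be the corresponding averaging operator, and put $Q'=UT_cP'$. By Theorem \ref{thm:wide},
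\[
\|J(Q')^3\|\le\tfrac12
\]
for all but at most $8p^{1/2+\eta}$ values of $c$. Fix one of these values. We show that a function which $Q^3$ hardly contracts cannot distinguish $Q$ from $Q'$.

Since $f$ is a permutation, $U$ is unitary, and $Q,Q'$ are contractions that preserve sums. Let $v$ be a unit vector with sum zero. Put
\[
v_j=Q^jv,\qquad\kappa=1-\|v_3\|^2,\qquad\rho=\sqrt{\kappa/\alpha}.
\]
For $j=0,1,2$ we have
\[
\sum_s\mu(s)\|T_sv_j-Pv_j\|^2=\|v_j\|^2-\|Pv_j\|^2=\|v_j\|^2-\|v_{j+1}\|^2\le\kappa.
\]
So $T_av_j$ and $T_bv_j$ are both within $\rho$ of $Pv_j$. Hence $\|T_{i\gamma}v_j-v_j\|\le2i\rho$ for every $i\ge0$. Averaging over $0\le i<\ell$ gives $\|P'v_j-T_av_j\|\le(\ell-1)\rho$, and therefore
\[
\|Q'v_j-v_{j+1}\|=\|P'v_j-Pv_j\|\le\ell\rho.
\]
Adding the three errors, we find
\[
\|v_3\|\le\|(Q')^3v\|+3\ell\rho\le\tfrac12+3\ell\rho.
\]
If $\kappa\le\alpha/(100\ell^2)$, this gives $\|v_3\|\le4/5$ and so $\kappa\ge9/25$, a contradiction. Thus \eqref{eq:main} holds with $\delta=\alpha/(200\ell^2)$.

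It remains to deduce the three consequences. For $|A|\le p/2$, take $v=\mathbf 1_A-|A|/p$ in \eqref{eq:main}. Then
\[
\sum_{x\in A,\ y\notin A}Q^3(x,y)=\|v\|^2-\langle Q^3v,v\rangle\ge\delta|A|/2.
\]
A path from $A$ to its complement must leave $A$ at one of its three steps. By stationarity of the uniform measure, the left side is at most three times the same sum for $Q$. Hence $\Phi_*\ge\delta/6$.

Next, taking $v=\mathbf 1_y-1/p$ and iterating gives
\[
|Q^t(x,y)-1/p|\le(1-\delta)^{\lfloor t/3\rfloor}.
\]
So the chain is irreducible and aperiodic, and $\tmix\le C\log p$. Finally, the fundamental matrix formula \cite[Chapter 2]{AF} yields
\[
\E_x(\tau_y)=p\sum_{t\ge0}\big(Q^t(y,y)-Q^t(x,y)\big)\le6p/\delta.
\]
This completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:interval}}
Apply Theorem \ref{thm:main} with $\mu$ uniform on $\{-1,1\}$, and fix $c$ outside the exceptional set. The permutation $\sigma=f+c$ is an isomorphism from the digraph with edges $x\to\sigma(x)\pm1$ to the digraph with edges $x\to\sigma(x\pm1)$, where arithmetic is modulo $p$. So in the latter graph at least $\delta|A|/3$ edges leave any set $A$ with $0<|A|\le p/2$.

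The graph of the permuted walk is obtained from this one by redirecting two edges. It is strongly connected for every $\sigma$, by \cite{PS} (see also \cite[Lemma 3]{GP}). The number of its edges that leave $A$ is therefore at least
\[
\max\big(1,\ \delta|A|/3-2\big)\ge\delta|A|/9,
\]
and its bottleneck ratio is at least $\delta/18$. By \cite[Theorem 5]{GP}, on regular digraphs whose bottleneck ratio is bounded below, all expected hitting times are at most a constant times the number of vertices.\qed

\section{Typical cutoff for polynomial maps}\label{sec:cutoff}
We now take $f$ to be a polynomial of degree $d$, where $2\le d<p$, and $\mu$ to be uniform on $L$ points. For most starting points, the initial spreading of the chain can be controlled by counting roots of polynomials, in the spirit of Bach's analysis of Pollard's rho method \cite{Bach}.

\begin{lemma}\label{lem:collision}
For every $c$ and every $t\ge1$,
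\[
\sum_x\|Q^t(x,\cdot)\|^2\le pL^{-t}+d^t.
\]
\end{lemma}
\begin{proof}
Once the steps are fixed, $X_t$ is a polynomial of degree $d^t$ in $X_0$. We check that different step sequences give different polynomials. At the first time the sequences differ, the two polynomials differ by a nonzero constant. Suppose that $F_1\ne F_2$ both have degree $k\ge1$ and that $\deg(F_1-F_2)<k$. Since $p\nmid d$,
\[
\deg\big(f(F_1)-f(F_2)\big)=(d-1)k+\deg(F_1-F_2).
\]
This degree is positive and less than $dk$, and it does not change when constants are added. By induction the two polynomials remain different at all later times.

The left side of the lemma is the expected number of starting points from which two independent step sequences lead to the same position at time $t$. The sequences coincide with probability $L^{-t}$. Otherwise there are at most $d^t$ such starting points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
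Fix $c$ for which the conclusion of Theorem \ref{thm:wide} holds, and regard measures as row vectors. If $\nu,\nu'$ are probability measures, then $(\nu-\nu')J=\nu-\nu'$. Since $JQ^{3r}=(JQ^3)^r$, we obtain
\begin{equation}\label{eq:contract}
\|(\nu-\nu')Q^{3r}\|\le L^{-\eta r/45}\|\nu-\nu'\|.
\end{equation}
So the stationary measure $\pi$ is unique. Total variation distance is at most $\sqrt p/2$ times $\ell^2$ distance, and hence \eqref{eq:contract} also gives $\tmix\le Ct_0$.

Let $u$ be the uniform measure. Then
\[
\pi-u=(\pi-u)Q^3+(uQ^3-u).
\]
By \eqref{eq:contract}, the first term on the right has norm at most $\|\pi-u\|/2$. Since $\|Q\|\le\sqrt{2d}$ and $\|u\|=p^{-1/2}$, it follows that
\begin{equation}\label{eq:pi}
\|\pi\|\le C_1/\sqrt p
\end{equation}
for a constant $C_1$ depending only on $d$. Thus $\pi(A)\le C_1\sqrt{|A|/p}$ for every set $A$. The support of $Q^t(x,\cdot)$ has at most $L^t$ points, which proves \eqref{eq:lower}.

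Finally, Lemma \ref{lem:collision} with $t=t_0$, Cauchy--Schwarz and \eqref{eq:pi} give
\[
\frac1p\sum_x\|Q^{t_0}(x,\cdot)-\pi\|\le\frac{\sqrt{1+d^{t_0}}+C_1}{\sqrt p}.
\]
Applying \eqref{eq:contract} with $\nu=Q^{t_0}(x,\cdot)$ and $\nu'=\pi$, and passing to total variation, we obtain \eqref{eq:upper}.
\end{proof}

\end{document}
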